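\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Induced bipartite subgraphs in locally sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a graph $(c,t)$-sparse if the edge density between any two sets of at least $t$ vertices is at most $1-c$. Ding, Gao, Liu, Luan and Sun showed that $Ct^{1-1/\ell}n^{1+1/\ell}$ edges force an induced $C_{2\ell}$ in such a graph. We prove the same bound for every graph built by gluing $2\ell$-cycles in a tree-like way along paths of length at most $\ell$. This includes theta graphs, for which the bound is tight in both $n$ and $t$ when there are sufficiently many paths. For an arbitrary connected bipartite graph, we reduce the problem to $K_{s,s}$-free host graphs at the cost of a factor $(n/t)^{o(1)}$. We also show that the ordinary Tur\'an number does not govern the answer in general: there is a connected bipartite graph $H$ with $\ex(n,H)=O(n^{1.48})$ for which some $C_4$-free graphs with $\Omega(n^{3/2})$ edges contain no induced $H$. This disproves a conjecture of Hunter, Milojevi\'c, Sudakov and Tomon.
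\end{abstract}

\section{Introduction}

The \emph{Tur\'an number} $\ex(n,H)$ records how many edges an $n$-vertex graph can have without containing $H$ as a subgraph. When $H$ is bipartite, even its order of magnitude is seldom known. Bondy and Simonovits~\cite{BS} proved that $\ex(n,C_{2\ell})=O(n^{1+1/\ell})$. Faudree and Simonovits~\cite{FS} extended this bound to the \emph{theta graph} $\Theta_{\ell,k}$, which consists of $k$ internally vertex-disjoint paths of length $\ell$ with common endpoints. Conlon~\cite{Con} showed that $\ex(n,\Theta_{\ell,k})=\Omega(n^{1+1/\ell})$ once $k$ is large in terms of $\ell$.

Forbidding only induced copies of $H$ gives an interesting problem if the host graph is also required to be sparse in some sense, a point of view going back to Loh, Tait, Timmons and Zhou~\cite{LTTZ}. Let $\ex^*(n,H,s)$ be the largest number of edges in an $n$-vertex $K_{s,s}$-free graph with no induced copy of $H$. Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST} matched the best known bounds on $\ex(n,H)$ in this setting for trees, even cycles, the cube, and graphs with bounded degrees on one side. They made the following conjecture, in which connectedness rules out a trivial exception (see~\cite{She}).

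\begin{conj}[\cite{HMST}]\label{conj}
For every connected bipartite graph $H$ and every $s$, we have $\ex^*(n,H,s)=O_{H,s}(\ex(n,H))$.
\end{conj}

Fox, Nenadov and Pham~\cite{FNP} introduced a more flexible condition. A graph $G$ is \emph{$(c,t)$-sparse} if $e(A,B)\le(1-c)|A||B|$ whenever $A,B\subseteq V(G)$ have size at least $t$. The two sets may overlap, and $e(A,B)$ counts the adjacent pairs in $A\times B$. Every $K_{s,s}$-free graph is $(1/s^2,s)$-sparse, while dense random graphs are $(c,t)$-sparse with $c$ constant and $t=O(\log n)$. Write $\ex_{c,t}(n,H)$ for the largest number of edges in an $n$-vertex $(c,t)$-sparse graph with no induced $H$. Ding, Gao, Liu, Luan and Sun settled a conjecture from~\cite{FNP} as follows.

\begin{theorem}[\cite{DGLLS}]\label{thm:old}
For all $c>0$ and $\ell\ge2$, we have $\ex_{c,t}(n,C_{2\ell})=O_{c,\ell}(t^{1-1/\ell}n^{1+1/\ell})$.
\end{theorem}

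Two later results are closely related. Dong, Gao, Li and Liu~\cite{DGLL} proved that $\ex^*(n,\Theta_{\ell,k},s)=O_{\ell,k}((\ell k)^{20s}n^{1+1/\ell})$. D\v{z}avoronok, Gabsdil, Mylet, Popa and Shao~\cite{DGMPS} gave another proof of Theorem~\ref{thm:old}, and found the optimal number of induced copies of $C_{2\ell}$, up to a constant factor, when $c$ is close to $1$. We first extend these results to the following family.

\begin{defn}\label{def:tree}
A \emph{$C_{2\ell}$-tree} is a union of $2\ell$-cycles $Q_0,\dots,Q_m$, called \emph{cells}, such that each $Q_i$ with $i\ge1$ meets $Q_0\cup\dots\cup Q_{i-1}$ in a path $P_i$ that has length at most $\ell$ (possibly $0$) and lies in one earlier cell.
\end{defn}

Such graphs are bipartite. Examples are $\Theta_{\ell,k}$ for every $k\ge2$, and every $2$-connected outerplanar graph whose inner faces all have length $2\ell$.

\begin{theorem}\label{thm:main}
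Let $c>0$ and $\ell\ge2$, and let $H$ be an induced subgraph of a $C_{2\ell}$-tree. There is $C=C(c,\ell,H)$ such that, for every $t$, every $n$-vertex $(c,t)$-sparse graph with at least $Ct^{1-1/\ell}n^{1+1/\ell}$ edges contains an induced copy of $H$.
\end{theorem}

Theorem~\ref{thm:old} is the case of a single cell. Together with Conlon's construction and Theorem~\ref{thm:reduce}(b) below, Theorem~\ref{thm:main} gives, for fixed $0<c<1$, $\ell\ge2$ and $k\ge k_0(\ell)$,
\[
\ex_{c,t}(n,\Theta_{\ell,k})=\Theta\big(t^{1-1/\ell}n^{1+1/\ell}\big)\qquad\text{for all }n>t\ge t_0(c,\ell,k).
\]
We deduce Theorem~\ref{thm:main} from a counting result, which finds a constant proportion of the number of copies expected in a random graph of the same density. The case $H=C_{2\ell}$ is the theorem of~\cite{DGMPS}.

\begin{theorem}\label{thm:count}
For every $C_{2\ell}$-tree $H$ there are $\eps,\xi,C>0$ with the following property. Let $\Gamma$ be an $n$-vertex $(1-\eps,t)$-sparse graph, and let $G\subseteq\Gamma$ have $pn^2/2\ge Ct^{1-1/\ell}n^{1+1/\ell}$ edges. Then $G$ contains at least $\xi p^{e(H)}n^{v(H)}$ labelled copies of $H$ that are induced in $\Gamma$.
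\end{theorem}

These results and Conjecture~\ref{conj} point to a single statement about all connected bipartite graphs: that $\ex(n,H)=O(n^{1+\alpha})$ should imply $\ex_{c,t}(n,H)=O(t^{1-\alpha}n^{1+\alpha})$. We show that this is false. Let $W_k$ be the graph with vertices $x_j$ and $y_{i,j}$, for $i\in[4]$ and $j\in\mathbb Z_{2k}$, and edges
\[
x_jy_{i,j}\quad\text{and}\quad y_{i,j}y_{i,j+1}\qquad(i\in[4],\ j\in\mathbb Z_{2k}).
\]
Let $W_k^-$ be obtained from $W_k$ by deleting the edge $y_{4,2k-1}y_{4,0}$. For $k\ge2$, both graphs are connected and bipartite, with maximum degree four.

\begin{theorem}\label{thm:counter}
For every fixed $k\ge500$,
\[
\ex(n,W_k^-)\le\ex(n,W_k)=O(n^{1.48}),\qquad\text{whereas}\qquad \ex^*(n,W_k^-,2)=\Omega(n^{3/2}).
\]
In particular, Conjecture~\ref{conj} fails for every $s\ge2$, by a polynomial factor.
\end{theorem}

The idea of seeking a counterexample in incidence geometry is due to Sheffield~\cite{She}. He gave several graphs $H$ with $\ex^*(n,H,2)=\Theta(n^{3/2})$, and left open whether any of them has $\ex(n,H)=o(n^{3/2})$.

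Our last result shows that the statement refuted above becomes true, up to an $o(1)$ term in the exponent, when $\ex$ is replaced by $\ex^*$.

\begin{theorem}\label{thm:reduce}
Let $H$ be a connected bipartite graph on $v\ge3$ vertices and let $0<c<1$. For integers $n>t\ge1$ and $s\ge2$, put $m=\lceil n/t\rceil$.
\begin{enumerate}[label=\rm(\alph*)]
\item There is $C=C(c,H)$ such that $\ex_{c,t}(n,H)\le Ct^2m^{16\sqrt{v/s}}\,\ex^*(m,H,s)$.
\item There is $C'=C'(c,s)$ such that $\ex_{c,t}(n,H)\ge t^2\,\ex^*(m,H,s)/C'$ whenever $t\ge C'$.
\end{enumerate}
\end{theorem}

Thus, if $\alpha^*$ is the infimum of those $\alpha$ for which $\ex^*(n,H,s)=O_s(n^{1+\alpha})$ holds for all $s$, then
\[
\ex_{c,t}(n,H)\le t^2(n/t)^{1+\alpha^*+o(1)}\qquad\text{as }n/t\to\infty,
\]
and no smaller exponent works for all $t$. Part (b) is the clique blow-up construction of~\cite{FNP,DGLL}, included for completeness.
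\medskip

\noindent\textbf{Our approach.} The key lemma, Lemma~\ref{lem:key}, says that a suitably weighted random closed walk is well spread even after two opposite vertices have been revealed. It combines Janzer's method for avoiding conflicts in cycles~\cite{Jan1}, the spreadness estimate of~\cite{DGMPS}, and degree weights as in~\cite{JS,KLLT}. To prove Theorem~\ref{thm:count}, we glue copies of this walk along the cells of $H$, in the way that distributions are commonly glued in work on Sidorenko's conjecture. Any two non-adjacent vertices of $H$ then have conditionally independent and well spread images, so these are unlikely to be joined in $\Gamma$.

For Theorem~\ref{thm:counter}, we read a copy of $W_k^-$ in a projective plane as a closed chain of perspectivities. Their composition has three fixed points, so it is the identity, and this forces the missing edge. To bound $\ex(n,W_k)$, we apply Lemma~\ref{lem:key} to an auxiliary graph whose vertices are stars. Cycles in auxiliary graphs of tuples were used by Janzer~\cite{Jan2}, and splitting into cases according to the codegrees on $4$-cycles appears in work of Gao, Janzer, Liu and Xu~\cite{GJLX}. The main difficulty is to control very large codegrees. We do so by feeding the current bound on $\ex(n,W_k)$ back into the argument, which lowers the exponent step by step. Theorem~\ref{thm:reduce}(a) comes from random sampling and a container argument in the style of Kleitman and Winston~\cite{KW}.
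\medskip

\noindent\textbf{Organisation.} Section~\ref{sec:prelim} lists the results that we quote. In Section~\ref{sec:main} we derive Theorems~\ref{thm:main} and~\ref{thm:count} from Lemma~\ref{lem:key}, which is proved in Section~\ref{sec:key}. Theorems~\ref{thm:counter} and~\ref{thm:reduce} are proved in Sections~\ref{sec:counter} and~\ref{sec:reduce}. We end with open problems in Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.} The parameter $t$ is always a positive integer. A graph $G$ has $v(G)$ vertices and $e(G)$ edges. We write $N(u)$ for the neighbourhood of $u$, $d(u)$ for its degree, and $d(u,w)=|N(u)\cap N(w)|$ for the codegree of two distinct vertices. For a set $S$, we write $N(S)$ for the common neighbourhood of its vertices, with $N(\varnothing)=V(G)$. A graph is \emph{$K$-almost-regular} if its maximum degree is at most $K$ times its minimum degree. The Euclidean norm of a vector is $\|\cdot\|$, and the Frobenius norm of a matrix is $\|\cdot\|_{\mathrm F}$. We use without comment that a graph $G$ with at least one edge has a subgraph of minimum degree at least $e(G)/v(G)$.

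We rely on three known results.

\begin{theorem}[\cite{FNP}]\label{thm:fnp}
Let $c>0$, and let $H$ be a bipartite graph in which all vertices of one part have degree at most $r$. There is $C_0=C_0(c,H,r)$ such that every $n$-vertex $(c,t)$-sparse graph with at least $C_0t^{1/r}n^{2-1/r}$ edges contains an induced copy of $H$.
\end{theorem}

\begin{theorem}[\cite{AKS,Fur}]\label{thm:aks}
If $H$ is a bipartite graph in which all vertices of one part have degree at most $r$, then $\ex(n,H)=O(n^{2-1/r})$.
\end{theorem}

The third is a version of the regularisation lemma of Erd\H{o}s and Simonovits.

\begin{lemma}[\cite{HMST}]\label{lem:reg}
For every $0<\alpha<1$ there is $K=K(\alpha)$ such that every $n$-vertex graph with at least $Cn^{1+\alpha}$ edges has a $K$-almost-regular subgraph $G'$ with $e(G')\ge\frac C4v(G')^{1+\alpha}>0$.
\end{lemma}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:count}}\label{sec:main}

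\subsection{Main lemmas}

We begin with the bootstrapping lemma of~\cite[Lemma 3.1]{DGLLS}, in a form that displays its polynomial dependence.

\begin{lemma}\label{lem:boot}
Let $c>0$ and let $H$ be a bipartite graph on $v$ vertices. There is an integer $L_0=L_0(c,H)$ such that every $(c,t)$-sparse graph $G$ with no induced $H$ is $(1-L^{-1/(2v)},Lt)$-sparse for every integer $L\ge L_0$.
\end{lemma}

\begin{proof}
By averaging, we need only consider sets $A,B$ of size exactly $Lt$. Theorem~\ref{thm:fnp}, applied to $G[A\cup B]$ with $r=v$, gives
\[
e(A,B)\le 2C_0t^{1/v}(2Lt)^{2-1/v}\le 8C_0L^{-1/v}|A||B|.
\]
So we may take $L_0=\lceil(8C_0)^{2v}\rceil$.
\end{proof}

The next lemma, which is essentially from~\cite{DGMPS}, passes from sets to distributions.

\begin{lemma}\label{lem:pair}
Let $\Gamma$ be $(1-\eps,t)$-sparse, and let $X,Y$ be independent random vertices of $\Gamma$ with laws $\mu,\nu$. Then
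\[
\P\big[X=Y\text{ or }XY\in E(\Gamma)\big]\le\eps+2t\big(\|\mu\|^2+\|\nu\|^2\big).
\]
\end{lemma}

\begin{proof}
We may assume that $v(\Gamma)\ge t$, as otherwise $t\|\mu\|^2>1$. We have $\P[X=Y]\le(\|\mu\|^2+\|\nu\|^2)/2$. The entries of $\mu$ that exceed $1/t$ sum to at most $t\|\mu\|^2$, and likewise for $\nu$. Replace these entries by zero. The resulting vectors have entries in $[0,1/t]$ and sum at most $1$. Over all such pairs of vectors, the bilinear form of the adjacency matrix is maximised by a pair $\mathbf 1_A/t,\mathbf 1_B/t$ with $|A|=|B|=t$, where its value is at most $\eps$.
\end{proof}

We now define the random walk. Let $F$ be a graph without isolated vertices. Let $M$ be the matrix with $M_{uw}=(d(u)d(w))^{-1/2}$ if $uw\in E(F)$ and $M_{uw}=0$ otherwise. It is symmetric and similar to a stochastic matrix, so its eigenvalues lie in $[-1,1]$ and include $1$. Hence $h_j:=\tr M^{2j}\ge1$ for all $j\ge1$.

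\begin{defn}
The \emph{random $2\ell$-walk} in $F$ is the random closed walk $(u_i)_{i\in\mathbb Z_{2\ell}}$ whose law is
\[
\pi(u_0,\dots,u_{2\ell-1})=\frac1{h_\ell}\prod_{i\in\mathbb Z_{2\ell}}M_{u_iu_{i+1}}.
\]
An \emph{$(r,\kappa)$-labelling} of $F$ gives each vertex $u$ a set $\sigma(u)$ of at most $r$ labels so that, for every label $\omega$, no vertex has more than $\kappa$ neighbours $w$ with $\omega\in\sigma(w)$.
\end{defn}

The law $\pi$ is invariant under rotations and reflections. Given $u_0$ and $u_\ell$, the halves $(u_1,\dots,u_{\ell-1})$ and $(u_{-1},\dots,u_{-(\ell-1)})$ are independent and identically distributed. Any two distinct non-consecutive positions can be moved by a symmetry to $-1$ and $i$ for some $1\le i\le\ell-1$, and they then lie in different halves.

\begin{lemma}\label{lem:key}
Let $\ell\ge2$, and let $F$ be a graph of minimum degree $\delta\ge1$ with an $(r,\kappa)$-labelling $\sigma$. For the random $2\ell$-walk in $F$ and $1\le i\le\ell-1$, let $\mu_i$ be the vector with entries $\mu_i(\omega)=\P[\omega\in\sigma(u_i)\mid u_0,u_\ell]$. Then
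\[
\E\|\mu_i\|^2\le\rho:=r\kappa\left(\frac{v(F)}{\delta^\ell}\right)^{1/(\ell-1)}.
\]
\end{lemma}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $H$ have cells $Q_0,\dots,Q_m$ and paths $P_1,\dots,P_m$ as in Definition~\ref{def:tree}, and put $v=v(H)$. Each cell after the first adds at least one vertex, and adds one more edge than it adds vertices. So $m=e(H)-v\le v$. Set $\eps=1/(4v^2)$ and $C=16v^2$.

Choose $F\subseteq G$ with minimum degree $\delta\ge pn/2\ge Ct^{1-1/\ell}n^{1/\ell}$, and label each vertex by itself. This is a $(1,1)$-labelling, so in Lemma~\ref{lem:key} the vector $\mu_i$ is the conditional law of $u_i$, and
\begin{equation}\label{eq:rho}
\rho\le(n/\delta^\ell)^{1/(\ell-1)}\le\frac1{Ct}.
\end{equation}

Generate a random homomorphism $\phi\colon H\to F$ as follows. Choose $\phi|_{Q_0}$ according to $\pi$. For $i=1,\dots,m$ in turn, choose $\phi|_{Q_i}$ according to $\pi$, conditioned on the values already chosen on $P_i$. By the symmetry of $\pi$, its marginal on a path depends only on the length of the path. It follows by induction that the process is well defined and that every $\phi|_{Q_i}$ has law $\pi$. Writing $\pi$ also for the marginals, the probability of an outcome $\phi$ is
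\begin{equation}\label{eq:law}
\prod_{i=0}^m\pi(\phi|_{Q_i})\Big/\prod_{i=1}^m\pi(\phi|_{P_i}).
\end{equation}

\begin{claim}\label{cl:nonedge}
If $a,b$ are distinct non-adjacent vertices of $H$, then $\phi(a)$ and $\phi(b)$ are equal or adjacent in $\Gamma$ with probability at most $2\eps$.
\end{claim}

\begin{poc}
We find a conditioning under which $\phi(a)$ and $\phi(b)$ are independent, with conditional laws $\mu,\nu$ satisfying $\E\|\mu\|^2,\E\|\nu\|^2\le\rho$. Lemma~\ref{lem:pair} and~\eqref{eq:rho} then bound the probability by $\eps+4/C=2\eps$.

If $a$ and $b$ lie in a common cell, we condition on the images of two opposite vertices of this cell that separate $a$ from $b$, and apply Lemma~\ref{lem:key}.

Suppose that no cell contains both. Form a tree $\mathcal T$ on the cells by joining each $Q_i$, $i\ge1$, to an earlier cell containing $P_i$, and mark this edge with $P_i$. The cells containing $a$ form a subtree, and the cells containing $b$ form a disjoint subtree. Let the shortest path between these subtrees run from $Q\ni a$ to $Q'\ni b$. Let $P$ and $P'$ be the marks on its first and last edges, which may be the same edge. Then $a\notin P\subseteq Q$ and $b\notin P'\subseteq Q'$.

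Formula~\eqref{eq:law} does not depend on the root of $\mathcal T$, so we may generate $\phi$ starting from $Q$. This shows that $\phi|_Q,\ \phi|_P,\ \phi|_{P'},\ \phi|_{Q'}$ is a Markov chain. Condition on its two middle terms. Then $\phi(a)$ and $\phi(b)$ are independent, and $\mu$ is the law of $\phi(a)$ given $\phi|_P$. Since $Q-a$ is a path of length $2\ell-2\ge\ell$, we can extend $P$ to a path $P^*\subseteq Q-a$ of length $\ell$. The law of $\phi(a)$ given $\phi|_{P^*}$ is one of the vectors $\mu_i$ in Lemma~\ref{lem:key}, and $\mu$ is its conditional expectation given $\phi|_P$. Jensen's inequality gives $\E\|\mu\|^2\le\rho$. The same argument applies to $\nu$.
\end{poc}

By Claim~\ref{cl:nonedge}, with probability at least $1-\eps v^2=3/4$ the map $\phi$ is injective and its image is induced in $\Gamma$. It remains to show that typical outcomes have small probability.

Fix $i\ge1$. Let $P_i$ have length $j$, and let $x,y$ be the images of its endpoints. A given pair $(x,y)$ occurs with probability $(M^j)_{xy}(M^{2\ell-j})_{xy}/h_\ell$. As $h_\ell\ge1$ and $M$ has operator norm $1$,
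\[
\P\big[(M^{2\ell-j})_{xy}<\eps/n\big]\le\frac\eps n\,\mathbf 1^{T}M^j\mathbf 1\le\eps .
\]
Every entry of $M$ is at most $1/\delta$. So, outside this event, each way of completing $\phi|_{Q_i}$ has conditional probability at most $\delta^{-(2\ell-j)}n/\eps$. Also, each value of $\phi|_{Q_0}$ has probability at most $\delta^{-2\ell}$. Since $m\eps\le1/4$, the induced copies that individually have probability at most $\delta^{-e(H)}(n/\eps)^m$ carry total probability at least $1/2$. Their number is therefore at least
\[
\tfrac12\delta^{e(H)}(\eps/n)^m\ge 2^{-e(H)-1}\eps^m p^{e(H)}n^{v}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $H$ is itself a $C_{2\ell}$-tree. Let $\eps$ and $C_1$ be the constants $\eps$ and $C$ of Theorem~\ref{thm:count}. Let $G$ be $(c,t)$-sparse with no induced $H$. By Lemma~\ref{lem:boot}, $G$ is $(1-\eps,Lt)$-sparse for some $L=L(c,H)$. Theorem~\ref{thm:count} with $\Gamma=G$ now gives $e(G)<C_1(Lt)^{1-1/\ell}n^{1+1/\ell}$.
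\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Let $D_\omega$ be the diagonal $0/1$ matrix that indicates the vertices carrying the label $\omega$. The event $(u_0,u_\ell)=(x,y)$ has probability $(M^\ell)_{xy}^2/h_\ell$, and on this event $\mu_i(\omega)=(M^iD_\omega M^{\ell-i})_{xy}/(M^\ell)_{xy}$. Hence
\[
h_\ell\,\E\|\mu_i\|^2= g(i):=\sum_\omega\|M^iD_\omega M^{\ell-i}\|_{\mathrm F}^2 .
\]
Take an orthonormal basis of eigenvectors $f_a$ of $M$, with eigenvalues $\lambda_a$. Then
\[
g(i)=\sum_{a,b}q_{ab}\,|\lambda_a|^{2i}|\lambda_b|^{2\ell-2i},\qquad\text{where}\quad q_{ab}=q_{ba}=\sum_\omega(f_a^TD_\omega f_b)^2\ge0 .
\]
So $g$ is convex on $[1,\ell-1]$ and $g(i)=g(\ell-i)$. It follows that $g(i)\le g(1)$.

The entry $(MD_\omega M^{\ell-1})_{xy}$ is a sum over the at most $\kappa$ neighbours of $x$ that carry $\omega$. By the Cauchy--Schwarz inequality,
\[
(MD_\omega M^{\ell-1})_{xy}^2\le\frac{\kappa}{\delta}\sum_{u\in N(x):\ \omega\in\sigma(u)}\frac{(M^{\ell-1})_{uy}^2}{d(u)} .
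\]
When we sum over $x$ and $\omega$, each vertex $u$ occurs at most $r\,d(u)$ times. Summing also over $y$ gives $g(1)\le r\kappa h_{\ell-1}/\delta$.

Finally, $h_1=\sum_u\sum_{w\in N(u)}(d(u)d(w))^{-1}\le v(F)/\delta$. H\"older's inequality for the eigenvalues gives $h_{\ell-1}\le h_1^{1/(\ell-1)}h_\ell^{(\ell-2)/(\ell-1)}$. As $h_\ell\ge1$, we conclude that
\[
\E\|\mu_i\|^2\le\frac{r\kappa}\delta\cdot\frac{h_{\ell-1}}{h_\ell}\le\frac{r\kappa}\delta\left(\frac{v(F)}\delta\right)^{1/(\ell-1)}=\rho .
\]
This proves Lemma~\ref{lem:key}.\qed

\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

Fix $k\ge500$. The theorem rests on two lemmas. For a prime power $q$, let $I_q$ be the point--line incidence graph of the projective plane over $\mathbb F_q$. Its vertices are the one- and two-dimensional subspaces of $\mathbb F_q^3$, and adjacency is proper containment.

\begin{lemma}\label{lem:plane}
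The graph $I_q$ has no induced copy of $W_k^-$.
\end{lemma}

\begin{lemma}\label{lem:step}
Let $0.49\le\beta\le0.75$ and $\alpha=\beta-0.01$. If $\ex(n,W_k)=O(n^{1+\beta})$, then $\ex(n,W_k)=O(n^{1+\alpha})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Theorem~\ref{thm:aks} gives $\ex(n,W_k)=O(n^{7/4})$. Applying Lemma~\ref{lem:step} with $\beta=0.75,0.74,\dots,0.49$ in turn, we obtain $\ex(n,W_k)=O(n^{1.48})$. The graph $I_q$ is $C_4$-free and $(q+1)$-regular on $2(q^2+q+1)$ vertices. Choose a prime $q=\Theta(\sqrt n)$ with $v(I_q)\le n$ and add isolated vertices. By Lemma~\ref{lem:plane}, $\ex^*(n,W_k^-,2)=\Omega(n^{3/2})$.
\end{proof}

\subsection{Closed chains of perspectivities}

\begin{proof}[Proof of Lemma~\ref{lem:plane}]
Let $P$ be a point and $L$ a line not containing it, so that $\mathbb F_q^3=P\oplus L$. Then $N(L)$ is the projective line of the vector space $L$, and $N(P)$ is the projective line of $\mathbb F_q^3/P$. The edges of $I_q$ between $N(L)$ and $N(P)$ form a perfect matching, which pairs $Y$ with $Y+P$. This bijection is induced by the linear isomorphism $L\to\mathbb F_q^3/P$.

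Suppose that $I_q$ has an induced copy of $W_k^-$, and identify the vertices of $W_k^-$ with their images. For each $j$, the vertices $x_j$ and $x_{j+1}$ are joined by the path $x_jy_{1,j}y_{1,j+1}x_{j+1}$, so one is a point and the other is a line. They are not incident, because the copy is induced. Let $\psi_j\colon N(x_j)\to N(x_{j+1})$ be the matching just described. Then $\psi_j(y_{i,j})=y_{i,j+1}$ whenever $y_{i,j}y_{i,j+1}$ is an edge of $W_k^-$.

The composition $\psi=\psi_{2k-1}\circ\dots\circ\psi_0$ is induced by a linear automorphism of a two-dimensional space. It fixes the three distinct elements $y_{1,0},y_{2,0},y_{3,0}$ of $N(x_0)$. A linear map of a two-dimensional space with three distinct eigenlines is scalar, so $\psi$ is the identity. Hence
\[
y_{4,0}=\psi(y_{4,0})=\psi_{2k-1}(y_{4,2k-1}).
\]
Thus $y_{4,2k-1}$ and $y_{4,0}$ are adjacent in $I_q$, a contradiction.
\end{proof}

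\subsection{Pairs of large codegree}

The rest of this section proves Lemma~\ref{lem:step}. Suppose that its hypothesis holds and its conclusion fails. By Lemma~\ref{lem:reg}, there are $W_k$-free $K$-almost-regular graphs $G$, with $K=K(\alpha)$, whose average degree $d$ is arbitrarily large and whose order $n$ satisfies
\begin{equation}\label{eq:n}
n\le d^{1/\alpha}\le d^{25/12}.
\end{equation}
All degrees in $G$ lie between $d/K$ and $Kd$. Asymptotic notation refers to $d\to\infty$, and implied constants may depend on $k$, $\beta$ and the constant in the hypothesis.

\begin{claim}\label{cl:heavy}
There is a constant $A$ such that, for every vertex $x$,
\[
\sum_{z\ne x:\ d(x,z)>Ad^\beta}d(x,z)^2=O\big(d^{2+\beta-1/4}\big).
\]
\end{claim}

\begin{poc}
List the other vertices as $z_1,z_2,\dots$ so that the codegrees $c_j=d(x,z_j)$ are non-increasing. For $j\le d$, split $N(x)$ into $O(d/j)$ sets of size at most $j$. Each of these sets, together with $\{z_1,\dots,z_j\}$, spans a $W_k$-free graph on at most $2j$ vertices, which has $O(j^{1+\beta})$ edges. Therefore
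\[
jc_j\le e\big(N(x),\{z_1,\dots,z_j\}\big)=O(dj^\beta),
\]
that is, $c_j=O(dj^{\beta-1})$. In particular, $c_{\lfloor d\rfloor}\le Ad^\beta$ for some constant $A$, and so the sum in the claim is $O\big(d^2\sum_{j\le d}j^{2\beta-2}\big)$. Since $\beta\le3/4$, we have $2\beta-2\le\beta-5/4$. Since $\beta>1/4$, we have $\sum_{j\le d}j^{\beta-5/4}=O(d^{\beta-1/4})$.
\end{poc}

\subsection{The auxiliary graph $F$}

A \emph{$3$-path} is a sequence $xyy'x'$ of four distinct vertices of $G$ in which consecutive vertices are adjacent. The next claim uses the absence of $W_k$ to bound any family of $3$-paths with controlled codegrees.

\begin{claim}\label{cl:aux}
Let $\mathcal P$ be a set of $3$-paths closed under reversal. Let $\lambda\le\Lambda$ and $R$ be positive reals such that
\begin{enumerate}[label=(\roman*)]
\item $d(x,y')\le\lambda$ and $d(y,x')\le\lambda$ for every $xyy'x'\in\mathcal P$;
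\item at most $\Lambda$ members of $\mathcal P$ begin with any given triple $xyy'$;
\item at most $R$ ordered pairs occur as the endpoints of members of $\mathcal P$, and $|\mathcal P|\ge48\lambda R$.
\end{enumerate}
Then
\begin{equation}\label{eq:ratio}
\frac{|\mathcal P|^4}{R^3nd^4\Lambda\lambda^3}=O(d^{0.015}).
\end{equation}
\end{claim}

\begin{poc}
The vertices of $F$ are the tuples $(x,y_1,\dots,y_4)$ in which $y_1,\dots,y_4$ are distinct neighbours of $x$. Two tuples $(x,y_1,\dots,y_4)$ and $(x',y_1',\dots,y_4')$ are adjacent if they have no entry in common and $xy_iy_i'x'\in\mathcal P$ for all $i\in[4]$. By~\eqref{eq:n}, $v(F)\le n(Kd)^4\le d^7$.

We first count the edges of $F$. Suppose that $\mathcal P$ has $w\ge24\lambda$ paths from $x$ to $x'$. By (i), any vertex is internal to at most $2\lambda$ of them. Choosing paths one at a time, we obtain at least $(w-12\lambda)^4\ge(w/2)^4$ ordered quadruples of internally vertex-disjoint paths. By (iii), the pairs with $w\ge24\lambda$ account for at least half of $\mathcal P$. So convexity gives $2e(F)\ge R\,(|\mathcal P|/(4R))^4$. Hence $F$ has a subgraph $F'$ whose minimum degree $\delta\ge1$ satisfies
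\begin{equation}\label{eq:delta}
\delta=\Omega\left(\frac{|\mathcal P|^4}{R^3nd^4}\right).
\end{equation}

Label each tuple by its five entries. Fix a tuple $(x,y_1,\dots,y_4)$ and a vertex $z$ of $G$, and consider the neighbours $(x',y'_1,\dots,y'_4)$ of this tuple that contain $z$. Once $x'$ is known, (i) leaves at most $\lambda$ choices for each $y_i'$. So at most $\lambda^4$ neighbours have $x'=z$. For each $i$, (ii) shows that at most $\Lambda\lambda^3$ neighbours have $y_i'=z$. We thus have a $(5,5\Lambda\lambda^3)$-labelling $\sigma$ of $F'$.

Apply Lemma~\ref{lem:key} to the random $2k$-walk $(u_j)$ in $F'$. As $7/(k-1)<0.015$, we have
\[
\rho\le25\Lambda\lambda^3\,v(F')^{1/(k-1)}/\delta\le25\Lambda\lambda^3d^{0.015}/\delta .
\]
Consecutive tuples of the walk are disjoint by the definition of $F$. Any other pair of positions can be moved by a symmetry to $-1$ and $i$ with $1\le i\le k-1$, and then
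\[
\E\,|\sigma(u_{-1})\cap\sigma(u_i)|=\E\langle\mu_1,\mu_i\rangle\le\rho .
\]
If $2k^2\rho<1$, then with positive probability all $2k$ tuples are pairwise disjoint. In that case they form a copy of $W_k$ in $G$, which is impossible. Hence $\delta\le50k^2\Lambda\lambda^3d^{0.015}$, and~\eqref{eq:ratio} follows from~\eqref{eq:delta}.
\end{poc}

\subsection{Choosing the paths}

We now find a family that violates~\eqref{eq:ratio}. Put
\[
\tau=d^{\beta-1/4+0.004}\qquad\text{and}\qquad S=\sum_{x\ne z}d(x,z)^2,
\]
where the sum is over ordered pairs. Note that $d^{0.244}\le\tau\le d^{0.504}$.
\medskip

\noindent\textbf{Case 1: $S\ge nd^2\tau$.} The number of $3$-paths $xyy'x'$ with $xx'\in E(G)$ is
\[
\sum_{x\ne z}d(x,z)\big(d(x,z)-1\big)\ge S-n(Kd)^2\ge(1-o(1))nd^2\tau .
\]
Set $\lambda=\Lambda=Ad^\beta$, and let $\mathcal P$ consist of those among these paths that satisfy (i). By Claim~\ref{cl:heavy}, only $O(nd^{2+\beta-1/4})=o(nd^2\tau)$ paths are discarded, so $|\mathcal P|\ge nd^2\tau/2$. Condition (ii) holds because $x'$ must be a common neighbour of $x$ and $y'$. Condition (iii) holds with $R=nd$, as $d\tau/2\ge48\lambda$. The left-hand side of~\eqref{eq:ratio} is
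\[
\Omega\left(\frac{nd\,(d\tau)^4}{nd^4\,d^{4\beta}}\right)=\Omega(d^{0.016}),
\]
a contradiction.
\medskip

\noindent\textbf{Case 2: $S<nd^2\tau$.} There are at least $nd(d/K-2)^2\ge nd^3/(2K^2)$ $3$-paths in $G$. Set $\lambda=8K^3\tau$ and $\Lambda=Kd\ge\lambda$, and let $\mathcal P$ consist of all $3$-paths that satisfy (i). At most $S/\lambda$ paths $xyy'$ have $d(x,y')>\lambda$. So at most $2KdS/\lambda\le nd^3/(4K^2)$ $3$-paths are discarded, and $|\mathcal P|\ge nd^3/(4K^2)$. Condition (ii) is clear. Condition (iii) holds with $R=n^2$, since~\eqref{eq:n} gives $|\mathcal P|/R=\Omega(d^{11/12})$. The left-hand side of~\eqref{eq:ratio} is $\Omega\big(d^7/(n^3\tau^3)\big)$. By~\eqref{eq:n}, this is $\Omega(d^\theta)$, where
\[
\theta=7-\frac3\alpha-3\left(\beta-\frac14+0.004\right)=7.708-3\left(\alpha+\frac1\alpha\right).
\]
The function $\alpha+1/\alpha$ is decreasing on $(0,1)$ and $\alpha\ge0.48$, so $\theta\ge7.708-7.69=0.018$. This contradicts~\eqref{eq:ratio} and completes the proof of Lemma~\ref{lem:step}.\qed

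\section{Proof of Theorem~\ref{thm:reduce}}\label{sec:reduce}

Since $n>t$, we have $2\le m\le2n/t$. Since $H$ is connected and $v\ge3$, the function $\ex^*(\cdot,H,s)$ is non-decreasing and $\ex^*(m,H,s)\ge1$.

\subsection{The upper bound}

Let $G$ be an $n$-vertex $(c,t)$-sparse graph with no induced $H$. Let $L_0$ be as in Lemma~\ref{lem:boot}, and put
\[
\gamma=4\sqrt{v/s},\qquad L=\max\{L_0,4,\lceil m^\gamma\rceil\},\qquad m'=\lfloor m/L^2\rfloor .
\]
As $L=O_{c,H}(m^\gamma)$, it is enough to prove that $e(G)\le16L^4t^2\,\ex^*(m,H,s)$. If $\gamma\ge1/2$ or $m'<2$, this follows from $e(G)\le t^2m^2$. So assume that $\gamma<1/2$ and $m'\ge2$. Let $\eta=L^{-1/(2v)}$ and $h=\lceil2v/\gamma\rceil$. Then $G$ is $(1-\eta,Lt)$-sparse, and $\eta^hn\le n/m<Lt$.

For $S\subseteq V(G)$, define
\[
Z(S)=\begin{cases}N(S)&\text{if }|N(S)|<Lt,\\ \{u:\ |N(u)\cap N(S)|>\eta|N(S)|\}&\text{otherwise.}\end{cases}
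\]
In both cases $|Z(S)|<Lt$; in the second this is by sparseness.

\begin{claim}\label{cl:container}
If $A,B$ are the parts of a copy of $K_{s,s}$ in $G$, then there is $S\subseteq A$ with $|S|\le h$ such that $A\subseteq Z(S)$ or $B\subseteq Z(S)$.
\end{claim}

\begin{poc}
Start with $S=\varnothing$. As long as $|N(S)|\ge Lt$ and $A\not\subseteq Z(S)$, add a vertex of $A\setminus Z(S)$ to $S$. Each step multiplies $|N(S)|$ by at most $\eta$, so there are at most $h$ steps. At the end, either $A\subseteq Z(S)$ or $B\subseteq N(S)=Z(S)$.
\end{poc}

Let $U$ be a uniformly random set of $m'$ vertices. If $G[U]$ contains $K_{s,s}$, then $U$ contains a set $S$ of size at most $h$ together with $s-h$ further vertices of $Z(S)$. We have $Ltm'/n\le2/L\le m^{-\gamma/2}$. Also $v/\gamma\ge6$ and $s=16v/\gamma^2$, so $h+3\le3v/\gamma\le s/2$ and $\gamma(s-h)/2\ge4v/\gamma\ge h+3$. Therefore
\[
\P\big[K_{s,s}\subseteq G[U]\big]\le\sum_{j=0}^hn^j(Lt)^{s-h}\left(\frac{m'}n\right)^{j+s-h}\le m^{h+1-\gamma(s-h)/2}\le m^{-2}.
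\]
The graph $G[U]$ never contains an induced $H$, and it has at most $m^2$ edges. Hence
\[
\frac{m'(m'-1)}{n(n-1)}\,e(G)=\E\,e(G[U])\le\ex^*(m,H,s)+1\le2\,\ex^*(m,H,s).
\]
Using $m'(m'-1)\ge(m')^2/2$, $m'\ge m/(2L^2)$ and $n\le tm$, we get $e(G)\le16L^4t^2\,\ex^*(m,H,s)$. This proves (a).

\subsection{The lower bound}

Let $L=\lceil3s^2(1-c)^{-s^2}\rceil$ and $C'=4L^2$, and suppose that $t\ge C'$. Take an $m$-vertex graph $G_0$ attaining $\ex^*(m,H,s)$. Replace each vertex by a clique of size $b=\lfloor t/L\rfloor$, and each edge by a complete bipartite graph. As $mb\le n$, we can add isolated vertices to obtain an $n$-vertex graph $G$. It has at least $b^2e(G_0)\ge t^2e(G_0)/C'$ edges.

Two vertices in the same clique have the same closed neighbourhood. No two vertices of $H$ have this property, since $H$ is connected and bipartite with $v\ge3$. So an induced $H$ in $G$ would project to an induced $H$ in $G_0$, and there is none.

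Finally, suppose that $|A|,|B|\ge t$ and $e(A,B)>(1-c)|A||B|$. Choose $s$ vertices from $A$ and $s$ vertices from $B$, all uniformly and independently. By two applications of Jensen's inequality, all $s^2$ cross pairs are edges with probability at least $(1-c)^{s^2}$. Some two of the chosen vertices lie in the same clique with probability at most $2s^2b/t<(1-c)^{s^2}$. Thus $G_0$ contains $K_{s,s}$, a contradiction. Hence $G$ is $(c,t)$-sparse, which proves (b).\qed

\section{Concluding remarks}\label{sec:remarks}

We have extended the induced Bondy--Simonovits theorem to all $C_{2\ell}$-trees, and shown that the corresponding statement for general bipartite graphs is false. The constant $C$ in Theorem~\ref{thm:main} is polynomial in the constant of Theorem~\ref{thm:fnp}, which in turn is polynomial in $1/c$~\cite{FNP}. It follows that $\ex^*(n,\Theta_{\ell,k},s)\le s^{O_{\ell,k}(1)}n^{1+1/\ell}$, improving the exponential dependence on $s$ in~\cite{DGLL}.

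Like the result of~\cite{DGMPS}, Theorem~\ref{thm:count} needs $c$ to be close to $1$. We have not resolved the question from~\cite{DGLLS} of whether the optimal count of induced copies of $C_{2\ell}$ holds for every $c>0$. We have also made no attempt to optimise the exponent $1.48$ in Theorem~\ref{thm:counter}.

Taking $s$ of order $\log^2m$ in Theorem~\ref{thm:reduce}(a) makes the factor $m^{16\sqrt{v/s}}$ bounded. We do not know whether this factor can be removed when $s$ is a constant.

\begin{prob}
Let $H$ be a connected bipartite graph such that $\ex^*(n,H,s)=O_s(n^{1+\alpha})$ for every $s$. Is it true that $\ex_{c,t}(n,H)=O_{c,H}(t^{1-\alpha}n^{1+\alpha})$ for every $c>0$?
\end{prob}

\end{document}
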